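# Gauss-Bonnet correction to holographic thermalization times: exact thresholds for two-point functions, circular Wilson loops and entanglement entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the critical thermalization time $\tau_{crit}$ with the radius $R$ of the probe in the 5-dimensional Gauss-Bonnet-Vaidya model. The comparison is made analytically, for every radius and every coupling $\alpha$ allowed by boundary causality. For entanglement entropy we prove that the causal bound $\tau_{crit}>R$ holds for all balls if and only if $\alpha\ge-13/144$, that is, $a/c\le 9/7$. This locates exactly a transition previously seen numerically near $\alpha=-0.1$. Just below the threshold, small balls violate the bound up to a radius proportional to $(-13/144-\alpha)^{1/4}$. For two-point functions we prove $\tau_{crit}<R$ at all sizes. For circular Wilson loops this holds at all sizes if and only if $\alpha\le0$.

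## I. Introduction

The AdS/CFT correspondence [1] describes the thermalization of a strongly coupled field theory as the formation of a black hole. In the Vaidya model a shell of null dust falls from the boundary, and extremal surfaces measure how quickly each length scale equilibrates [2–4].

Gauss-Bonnet (GB) gravity tests which features of this process are universal. Its field equations are of second order, its entanglement entropy (EE) is computed with the Jacobson-Myers functional [5], and its dual has unequal central charges $a\neq c$. Boundary causality and positivity of energy flux restrict the coupling to [6]
$$-\tfrac7{36}\le\alpha\le\tfrac9{100}.\tag{1}$$

We consider the equal-time two-point function at separation $2R$, the Wilson loop of radius $R$, and the EE of a ball of radius $R$. The critical thermalization time $\tau_{crit}$ is the first time at which the thermal surface lies entirely outside the shell. Li, Wu and Yang [7] computed it numerically and made three observations.

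i) At small $R$ it depends only weakly on $\alpha$.

ii) For the first two probes its dependence on $\alpha$ appears to reverse as $R$ grows.

iii) For EE there is a "phase transition" at $\alpha\lesssim-0.1$, beyond which the causal bound $\tau_{crit}\ge R$ fails for some radii.

Later analytic work treated small regions at first order in the energy density [8, 9], where the transition is invisible, and the limit of large regions [4, 10]. In Einstein gravity the causal bound follows from the inclusion of the causal wedge in the entanglement wedge [11], whose proof does not extend to GB gravity.

Here we settle the comparison of $\tau_{crit}$ with $R$ without expanding in the size or in the coupling.

**Theorem.** *Let $\alpha$ satisfy (1).*

*i) For the two-point function, $\tau_{crit}<R$ for all $R$.*

*ii) For the circular Wilson loop, $\tau_{crit}<R$ for all $R$ if and only if $\alpha\le0$.*

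*iii) For EE, $\tau_{crit}>R$ for all $R$ if and only if $\alpha\ge\alpha_c=-13/144$.*

Part iii) is the main result. The closest related work is the numerical study of causal wedge inclusion by Cáceres, Misobuchi and Pedraza [12], with which we compare in the last section.

## II. The GB gravity

We use the action and conventions of [7],
$$I=\frac1{16\pi G}\int d^5x\sqrt{-g}\,\Big[12+\mathcal R+\frac\alpha2\mathcal L_{GB}\Big].$$
Define
$$\mu=\frac{1-\sqrt{1-4\alpha}}2,\qquad \gamma=\frac{\mu}{1-2\mu}.$$
Then $\alpha=\mu(1-\mu)$, $L_{AdS}^2=1-\mu$, and $a/c=1-4\gamma$ [13]. The window (1) is $|\gamma|\le1/8$, and $\alpha_c$ corresponds to $\mu=-1/12$, or $\gamma=-1/14$.

Multiplying the coordinate $z$ of [7] by $L_{AdS}^2$, the black brane [14] with mass parameter $M$ becomes
$$ds^2=\frac{L_{AdS}^2}{z^2}\Big[-h\,dt^2+\frac{dz^2}{h}+d\mathbf x^2\Big],\qquad h=1-y,$$
$$y+\gamma y^2=u\equiv mz^4,\qquad m=\frac{M}{(1-\mu)^3(1-2\mu)}.\tag{2}$$
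We scale $m$ to one, restoring it in final formulas, and write
$$\Delta=1+2\gamma y,\qquad b=-\frac z2\frac{dh}{dz}=\frac{2u}\Delta=y\Big(1+\frac1\Delta\Big).$$
The function $b$ increases with $y$ and equals $2(1-\mu)$ at the horizon $z_h$.

The shell lies at $v=t-\zeta=0$, where $\zeta(z)=\int_0^z dz/h$. A static surface with tip at $z_*$ therefore has
$$\tau_{crit}=\zeta(z_*).\tag{3}$$
We also use $\varphi=\zeta/z-1$, which obeys
$$2b\,\frac{d\varphi}{dy}+\varphi=\frac yh.\tag{4}$$

## III. The non-local observables

As in [7], each probe is a rotationally symmetric cap with tip at $(z,\rho)=(z_*,0)$ and edge at $(0,R)$. Let $\sigma$ be the arclength from the tip in units of $L_{AdS}$, and define $\psi$ by
$$d\rho/d\sigma=z\cos\psi,\qquad dz/d\sigma=-z\sqrt h\sin\psi.$$
The radial and angular principal curvatures are
$$\kappa_1=\frac{d\psi}{d\sigma}-\sqrt h\cos\psi,\qquad\kappa_2=\frac z\rho\sin\psi-\sqrt h\cos\psi .$$
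Each equation of motion has the form $\kappa_1=-k\kappa_2$ with $k\ge0$.

We use the variables
$$x=z^2,\quad N=\rho^2,\quad \nu=\frac Nx,\quad \xi=1+\eta=\frac{\rho\sqrt h}{z}\cot\psi,\quad e=\frac\eta\xi,\quad\lambda=\frac{h\nu}\xi,$$
and the derivative $D=2N\,d/dN$ along the cap. Then $\kappa_2=-e\sqrt h\cos\psi$, $\lambda=\xi\tan^2\psi$, and
$$\frac{dN}{dx}=-\frac\xi h,\qquad D\nu=2\nu(1+\lambda),\qquad Dy=-2b\lambda.\tag{5}$$
Differentiating the definition of $\xi$ gives $D\ln\xi=1+\lambda(1+b/h)-\xi(1+ke)/\cos^2\psi$, that is,
$$D\eta=b\nu-\eta\xi-k\eta(\xi+\lambda),\qquad \eta(0)=0.\tag{6}$$
By (6), $\eta$ stays positive and grows at most linearly in $N$. By (5), every cap with $z_*<z_h$ then reaches the boundary at finite $R$. Also $R^2\ge\int dx/h\to\infty$ as $z_*\to z_h$.

We will use a standard barrier argument.

**Lemma 1.** *Let $w$ be bounded near $N=0$ and obey $Dw=W-\omega w$, with $\omega$ continuous and $\omega(0)>0$. If $W>0$ for small $N>0$ and at every zero of $w$ with $N>0$, then $w>0$ for $N>0$.*

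*Proof.* The integrating factor vanishes at $N=0$, so $w>0$ for small $N$. At a first zero we would have $Dw>0$, which is impossible. ∎

### A. The two-point function

A minimal surface of dimension $n$ has $k=n-1$. We treat the geodesic, $n=1$, and the Wilson loop, $n=2$, together.

Suppose that $b\ge(1+n/2)y$. Put $g=\sqrt{1+\nu}-1$ and $w=\eta-yg$. At $w=0$, Eqs. (5) and (6) give
$$\frac{Dw}{yg}\ge2+\Big(1-\frac n2\Big)g+3\lambda-(1+\lambda)\frac{2+g}{1+g}>0 .$$
Lemma 1 applies with $\omega(0)=n$, so $\eta>yg$.

The function $F=\zeta-z+\sqrt{x+N}$ equals $\tau_{crit}$ at the tip and $R$ at the edge. Along the cap,
$$h\frac{dF}{dz}=\frac{yg-\eta}{1+g}<0 .$$
We conclude that
$$b\ge(1+n/2)\,y\quad\Longrightarrow\quad\tau_{crit}<R.\tag{7}$$
In the window (1) we have $b\ge9y/5$. This proves part i).

For small caps we use $\tau_{crit}^2-R^2=\int_0^{x_*}(\varphi-\eta)\,dx/h$, with $\varphi\simeq x^2/5$. Scale $x_*$ to one. At leading order $N=1-x$ and
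$$D\eta=2xN-n\eta-(n-1)\eta N/x.\tag{8}$$
For $n=1$ the solution is $\eta=2N/3-2N^2/5$, so
$$\tau_{crit}=R-\tfrac1{15}mR^5+O(m^2R^9).\tag{9}$$

### B. The Wilson loop

For $\alpha\le0$ we have $b\ge2y$, and (7) gives $\tau_{crit}<R$.

For $\alpha>0$ put $v_W^2=1-\mu<1$, so that $b<2v_W^2$. Near the tip $\eta=O(\nu)$, and hence $\eta<v_W\sqrt\nu$. At a first point of equality, (6) would give
$$D\eta<b\nu-2\eta^2<0<D(v_W\sqrt\nu),$$
which is impossible. Thus $|d\rho/d\zeta|=\xi/\sqrt\nu<v_W+z_h/\rho$. Integrating,
$$\tau_{crit}>\frac R{v_W}-\frac{z_h}{v_W^2}\ln\Big(1+\frac{v_WR}{z_h}\Big).$$
The right side exceeds $R$ when $R$ is large. This proves part ii).

For small loops, (8) is solved by $\eta=\frac{2z}{15}(2-5z^3+3z^5)/(1-z^2)$, with $\int_0^1\eta\,dx=\frac8{15}(\ln2-\frac12)$. Hence
$$\tau_{crit}=R-\frac{8\ln2-5}{30}\,mR^5+O(m^2R^9).\tag{10}$$

### C. Holographic EE

#### 1. The equation of motion

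In units of $L_{AdS}$ the entropy functional is proportional to $\int\sqrt g\,(1+\mu\mathcal R_\Sigma)$, up to a boundary term. Its normal variation gives $(g^{ab}-2\mu G^{ab})K_{ab}=0$, where $G^{ab}$ is the Einstein tensor of the cap.

By the Gauss equation, the angular and radial sectional curvatures of the cap are $\kappa_2^2-h$ and $\kappa_1\kappa_2-h-b\sin^2\psi$. The equation of motion is therefore $\kappa_1=-k\kappa_2$ with
$$k=\frac{2(\Delta-2\gamma b\sin^2\psi)}{\Delta+6\gamma\kappa_2^2}.\tag{11}$$
We take the branch with $\kappa_1=\kappa_2=0$ at the tip, which is the one used in [7]. For $\gamma<0$ the other local branches violate the Legendre condition [15].

On our branch $\kappa_2^2\le h$, and $2\gamma b=\Delta-1/\Delta$. So $k$ is finite and positive throughout the window, and $k\le2$ when $\gamma\ge0$.

Define
$$\beta=\frac bx=\frac{2x}\Delta,\qquad S=\frac\eta\beta,\qquad Z=\frac SN,\qquad P=1-3\xi Z,\qquad\Omega=\frac{2he^2}{b\Delta^2}.$$
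Insert $k-2=-(4\gamma b\sin^2\psi+6\gamma k\kappa_2^2)/\Delta$ into (6), and use $D\ln\beta=-2\lambda/\Delta^2$. The result is
$$DZ=1-5Z-3\eta Z-E,\qquad E=-2\gamma k(1-P)\,u\Omega,\tag{12}$$
or equivalently $dS/dN=(P-E)/2$. Note that $u\Omega=he^2/\Delta\le 1$.

Eqs. (5) and (12) have a regular singular point at $N=0$. Their regular solution has $Z(0)=1/5$. It is analytic in $N$, $x_*$ and $\gamma$ up to the boundary $x=0$. Since $P-E<1$, it has $0<S\le N/2$.

#### 2. Small balls

Since $E=O(x_*^4)$ and $dx/dN=-1+O(x_*^2)$, Eq. (12) gives
$$Z=\frac15-\frac6{175}xN-\frac4{525}N^2+O(x_*^4).$$
Put $\theta=1+\varphi$. Integrating the derivative of $\zeta^2+\theta N$ gives the exact identity
$$\tau_{crit}^2-R^2=\int_0^{x_*}N\Big[\frac{1/h-\theta}{2x}-\frac{2x\theta Z}{h\Delta}\Big]dx .$$
We have $1/h=1+x^2+(1-\gamma)x^4+\dots$ and $\theta=1+x^2/5+(1-\gamma)x^4/9+\dots$. The terms linear in $x$ cancel, and the bracket starts with
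$$\Big(\frac{16\gamma}{45}-\frac8{225}\Big)x^3+\frac{12}{175}x^2N+\frac8{525}xN^2 .$$
With $N=x_*-x$ the integral is $2(1+14\gamma)x_*^5/1575$. Therefore
$$\boxed{\ \tau_{crit}=R+\frac{1+14\gamma}{1575}\,m^2R^9+O(m^3R^{13}),\qquad 1+14\gamma=\frac{9c-7a}{2c}.\ }\tag{13}$$
For $\alpha<\alpha_c$, all sufficiently small balls thus violate the causal bound.

It remains to show that no ball of any size violates it when $-1/14\le\gamma\le1/8$. We first reduce to $E\le0$, then bound $P$, and finally construct a function that is monotonic along the cap.

#### 3. Removing $E$ at negative coupling

For $\gamma\ge0$ we already have $E\le0$. For $\gamma<0$ we have $E>0$. In that case we call a solution of (5) and (12) with $E$ replaced by zero a *comparison cap*.

**Lemma 2.** *For $\gamma<0$, every true cap has the same radius as some comparison cap whose tip is no deeper.*

*Proof.* We slide one cap against the other. Write the true cap as $x(N)$ and a comparison cap as $\tilde x(N)$. A sufficiently small comparison cap lies strictly below the true one. Increase its tip until the first contact, which happens for $\tilde x_*\le x_*$.

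At an interior contact $x=\tilde x$ and $x'=\tilde x'$, so $S=\tilde S$. Then $(x-\tilde x)''=-h\beta E/(2\xi^2)<0$. This is impossible at a minimum of $x-\tilde x$.

At a contact at the tip, $E=E_0N^2+\dots$ with $E_0>0$. Eq. (12) gives $Z-\tilde Z=-E_0N^2/9+\dots$. Then $x-\tilde x$ starts with a negative multiple of $N^4$, which is again impossible.

So the contact is at the boundary, and the radii agree. ∎

By (3), it suffices to prove $\tau_{crit}>R$ for comparison caps when $\gamma<0$. From now on, $E=0$ for $\gamma\le0$ and $E\le0$ for $\gamma>0$.

#### 4. A bound on $P$

From (5) and (12),
$$DZ=P-2Z-E,\qquad D\eta=\frac\eta Z\Big(P-E-\frac\Omega e\Big),\qquad Dy=-\frac{2he}Z .$$
Let $\hat D=3ZD=(1-e)(1-P)D$. Using $d\ln(b\Delta^2)/dy=2/b+2\gamma/\Delta$, we obtain
$$\begin{aligned}
\hat DP&=(1-P)\big[2(1-e)-(5+e)P+3\Omega+3(1+e)E\big],\\
\hat De&=3(1-e)\big[e(P-E)-\Omega\big],\\
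\hat D\Omega&=6\Omega\big[(1-e)(P-E)+e(1+6\gamma h/\Delta)+\Omega\big].
\end{aligned}\tag{14}$$

**Lemma 3.** *If $\gamma\ge-1/14$ and $E\le0$, then $P\le\bar P\equiv p(e)+r(e)\,\Omega$, where*
$$p=\frac2{35}(1-e)(7+e-e^2),\qquad r=\frac{10+9e+8e^2}{70}.$$

*Proof.* We apply Lemma 1 to $w=\bar P-P$, for which $\omega(0)=5$. Since $P<1$, we only need to consider $\bar P<1$.

Evaluate $\hat Dw$ at $P=\bar P$, and use $1+6\gamma h/\Delta\ge4/7$. This gives
$$\hat Dw\ge W_0+W_1\Omega+W_2\Omega^2-E\,W_E,$$
where
$$\begin{aligned}
W_0&=\frac{2e^2(1-e)}{1225}\,(108+321e-148e^2-56e^3+20e^4),\\
W_1&=\frac e{2450}\,(-1431-1193e+2304e^2+1792e^3+456e^4-368e^5),\\
W_2&=\frac{63+60e+120e^2}{70}+3e(1-e)rr'+(1-7e)r^2,\\
W_E&=3(1-e)(ep'+2r\Omega+e\Omega r')+3(1+e)(1-\bar P).
\end{aligned}$$
For $0<e<1$ these satisfy four estimates.

- $W_E\ge3(1-e)(ep'+1-p)>0$, because $p\le2/5$ and $p'>-1/2$.
- $W_0\ge0.176\,e^2(1-e^2)$, because the quartic is at least $108(1+e)$.
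- $W_1\ge-0.8\,e(1-e^2)$. After adding $1960(1-e^2)$ to the quintic, this follows from $1792e^3\ge1344e-448$.
- $W_2\ge9/10+1/49>0.92$, because $r\ge1/7$ and, by convexity, $7r^2\le(100+629e)/700$.

Since $4\times0.176\times0.92>0.8^2$, the quadratic in $\Omega$ is positive for $\Omega\ge0$. ∎

Let $\gamma_+=\max(\gamma,0)$. For $\gamma>0$ we have $-E\le4\gamma u\Omega(1-P)$ and $4\gamma u\Omega\le1/2$. In all cases, therefore,
$$P-E\le p+(r+4\gamma_+u)\,\Omega.\tag{15}$$

#### 5. A monotonic function

Let $C(y)$ and $K(y)$ be non-negative functions vanishing at $y=0$, and put
$$\mathcal F=\zeta^2+N+CS+K\beta S^2 .$$
This equals $\tau_{crit}^2$ at the tip and $R^2$ at the edge. Using $dy/dx=\beta$ and $d\beta/dx=2/\Delta^3$, we find
$$h\frac{d\mathcal F}{dx}=\varphi+(hC'-1)\eta+h\eta^2\Big(K'+\frac K{b\Delta^2}\Big)-\Big(\frac C2+K\eta\Big)\xi(P-E).$$
Define
$$A=hC'-1-\tfrac25K,\qquad\Gamma=(1-e)C+2eK .$$
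Then (15) gives
$$h\frac{d\mathcal F}{dx}\ge J_1+\frac{h\eta^2}{b\Delta^2}J_2,\tag{16}$$
where
$$J_1=\varphi-\frac C5+A\eta-\frac{e\Gamma}{35},\qquad J_2=2u\Delta K'+K-\Gamma(r+4\gamma_+u).$$
It suffices to find $C=\sum_{j\ge1} C_jy^j$ and $K=\sum_{j\ge1} K_jy^j$ such that $J_1>0$ and $J_2\ge0$ for $0<y,e<1$.

At fixed $y$, $b$ decreases with $\gamma$. By comparison in (4), $\varphi$ increases with $\gamma$. So in each range of $\gamma$ below we may replace $\varphi$ by its value at the lower endpoint.

**The range $-1/14\le\gamma\le0$.** At $\gamma=-1/14$ write $5\varphi=\sum s_jy^j$. Eq. (4) gives
$$s_1=1,\qquad(28j+7)s_j=30+(2j-1)s_{j-1}.$$
Thus $s_2=11/21$, and $s_j\ge15/(13j+3)$ for all $j$. The induction step reduces to $(4j-3)(13j+3)\ge(4j+1)(13j-10)$.

Choose
$$C_1=1,\qquad C_2=\frac{11}{21},\qquad C_j=\frac{38}{35j}-\frac8{175j^2}\quad(j\ge3),$$
$$K_1=\frac1{21},\qquad K_j=\frac4{35j(j+1)}\quad(j\ge2).$$

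Consider $J_2$ first. Since $K_j\le C_j/21$, we have $\Gamma r\le(1-19e/21)\,rC\le C/7$. Also $2u\Delta\ge2y-3y^2/7+y^3/49$. So $J_2$ is bounded below by the series with coefficients
$$(2j+1)K_j-\tfrac37(j-1)K_{j-1}+\tfrac1{49}(j-2)K_{j-2}-\tfrac17C_j ,$$
where $K_j=0$ for $j\le0$. This coefficient vanishes for $j=1,2$, exceeds $3\times10^{-4}$ for $j=3$, and is at least $(192-190)/(1225j)$ for $j\ge4$. Hence $J_2\ge0$.

For $J_1$, our choice gives exactly $A=y/35+8y^2/525$. Since $\eta\ge e+e^2$,
$$35J_1\ge7(5\varphi-C)+(35A-C)e+(35A+C-2K)e^2 .$$
Term by term,
$$35A-C\ge-\sum_{j\ge3}\frac{38\,y^j}{35j},\qquad35A+C-2K\ge\sum_{j\ge1}\frac{y^j}j,\qquad5\varphi-C\ge\sum_{j\ge3}\frac{\delta_jy^j}j,$$
where
$$\delta_j=\frac{15j}{13j+3}-\frac{38}{35}+\frac8{175j}.$$
The sequence $\delta_j$ is increasing, and $\delta_3=1/1050$. Regrouping,
$$35J_1\ge\frac73\delta_3y^3+\sum_{j\ge3}y^{j-2}\Big[\frac{7\delta_{j+2}}{j+2}\,y^4-\frac{38}{35j}\,y^2e+\frac{e^2}{j-2}\Big].$$
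Each bracket is a non-negative quadratic form in $(y^2,e)$ provided $\delta_{j+2}\ge\frac1{28}\big(\frac{38}{35}\big)^2(1-4/j^2)$. The table verifies this.

| $j$ | 3 | 4 | 5 | 6 | $\ge7$ |
|---|---|---|---|---|---|
| $\delta_{j+2}$ exceeds | 0.0263 | 0.0330 | 0.0378 | 0.0414 | 0.0443 |
| required value is below | 0.0234 | 0.0316 | 0.0354 | 0.0375 | 0.0421 |

We conclude that
$$J_1\ge y^3/15750.\tag{17}$$

**The range $0\le\gamma\le1/8$.** At $\gamma=0$, Eq. (4) gives $\varphi=\sum y^j/(4j+1)$. Choose $C_1=1$, $K_1=1/18$, and for $j\ge2$
$$C_j=\frac{24}{5(4j+1)},\qquad K_j=\frac9{5(4j^2-1)}.$$

The first two coefficients of $K-C/6$ are $-1/9$ and $7/225$, and the rest are negative. So $K\le C/6$. It follows that $\Gamma\le C$ and $\Gamma r\le(1-2e/3)\,rC\le C/6$.

Next, $2K'-C/2$ equals $1/9-y/50$ plus terms with positive coefficients, so it is positive. Using $\Delta\ge1$, $4\gamma\le1/2$ and $u\ge y$, we get
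$$J_2\ge\sum_{j\ge1}\Big[(2j+1)K_j-\tfrac12C_{j-1}-\tfrac16C_j\Big]y^j,\qquad C_0=0.$$
The coefficient is $0$ for $j=1$ and $1/90$ for $j=2$. For $j\ge3$ it is at least $\frac{18}{5(4j-2)}-\frac{16}{5(4j-3)}>0$. Hence $J_2\ge0$.

The coefficient of $y$ in $A$ is $2/45$. That of $y^2$ exceeds $-0.007$, and the rest are positive. So $A\ge y/35$. Also $K\le(1/18+3/10)y<y/2$. Therefore
$$35J_1\ge35\varphi-7C-(C-y)\,e(1-e)+(y-2K)e^2\ge35\varphi-7C-\frac{C-y}4\ge\frac15\sum_{j\ge2}\frac{y^j}{4j+1}>0 .$$

In both ranges $\mathcal F$ increases strictly from the edge to the tip. Thus $\tau_{crit}>R$ for all $R$ when $\alpha_c\le\alpha\le9/100$. Together with (13), this proves part iii). ∎

#### 6. The nature of the transition

By analyticity, with $\epsilon=mR^4$,
$$\frac{\tau_{crit}}R-1=\epsilon^2\Big[\frac{1+14\gamma}{1575}+c_3(\gamma)\,\epsilon+O(\epsilon^2)\Big].$$
At $\gamma=-1/14$, Lemma 2 and Eqs. (16) and (17) give $\tau_{crit}^2-R^2\ge(1+o(1))\,m^3R^{14}/110250$ as $R\to0$. Hence $c_3(-1/14)>0$.

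By the implicit function theorem, for $\alpha$ slightly below $\alpha_c$ the violation that starts at $R=0$ ends at a radius
$$R_0\propto(\alpha_c-\alpha)^{1/4}.$$
The interval of violation therefore opens continuously from zero size.

## IV. Conclusion and discussion

We have determined for which couplings $\tau_{crit}-R$ has a fixed sign at all sizes, for each of the three probes. The results account for the numerical observations of [7] listed in the introduction.

The weak dependence on $\alpha$ at small size is quantified by (9), (10) and (13). The coupling enters $\tau_{crit}/R$ at order $R^4$ for the first two probes, and only at order $R^8$ for EE.

Since $m$ increases with $\alpha$, a small Wilson loop has a shorter critical time at larger coupling. Part ii) shows that, between any non-positive and any positive coupling, this ordering is reversed at large size.

The transition of EE occurs at $\alpha_c=-13/144\approx-0.0903$. This lies between the values $-0.09$ and $-0.1$ plotted in [7].

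The threshold also has a meaning in the static black brane. A radial light ray that leaves the centre of the ball at time $t-R$ reaches $\zeta=R$ at time $t$. If $\tau_{crit}<R$, it has crossed the entanglement surface, so the causal wedge is not contained in the entanglement wedge. This happens for arbitrarily small balls whenever $9/7<a/c\le3/2$, a range that positivity of energy flux allows.

The use of causal wedge inclusion to constrain GB gravity is due to Cáceres, Misobuchi and Pedraza [12]. They compared whole wedges numerically in spherical black holes, including superluminal gravitons. They found that small black holes exclude any coupling of order one, in line with graviton scattering [16], while large black holes leave a narrow window. We do not claim a stronger constraint on $\alpha$ than theirs. What we add is the exact threshold for the tip of the surface, which is the point that fixes $\tau_{crit}$, and a proof that it is sharp over all radii.

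Our statements concern $\tau_{crit}$, which is a lower bound on the real thermalization time [7, 17]. We have not decided whether a surface crossing the shell can still dominate after $\tau_{crit}$. Couplings above $9/100$, and the swallow tail of the two-point function found in [7], are also not treated here.
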